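\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\fd}{fd}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\grade}{grade}
\DeclareMathOperator{\rgrade}{r.grade}
\DeclareMathOperator{\findim}{fin.dim}
\DeclareMathOperator{\Findim}{Fin.dim}
\DeclareMathOperator{\md}{mod}
\newcommand{\La}{\Lambda}
\newcommand{\Lo}{\Lambda^{op}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Tk}{\ensuremath{(\mathrm{T}_k)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
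\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{HQ}{Theorem of Huang and Qin}
\newtheorem*{main}{Main Theorem}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\title{\Large\bf Reflexive Modules and Gorenstein Symmetry\\ over Noetherian PI Rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\La$ be a Noetherian PI ring over which every $k$-syzygy module is $k$-torsionfree, for instance a left or right quasi $(k-1)$-Gorenstein PI ring. We prove that both self-injective dimensions of $\La$ are at most $k$ as soon as one of them is, and that this happens exactly when every $M\in\md\La$ with $\Ext^i_\La(M,\La)=0$ for $1\le i\le k$ is reflexive. The hypothesis on syzygies is necessary for this two-sided bound, and no finiteness over the centre is assumed. We also prove that a Noetherian PI ring with $\id_\La\La\le k$ has $\id_{\Lo}\La\le k$ if and only if the first $k-1$ terms of the minimal injective resolution of ${}_\La\La$ have finite flat dimension. In particular, having self-injective dimension at most one is a left-right symmetric property of Noetherian PI rings. For an $\infty$-Gorenstein PI ring, the finitistic and self-injective dimensions on the two sides all agree.
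\end{abstract}

\section{Introduction}

In what follows $\La$ denotes a ring which is Noetherian on both sides, and $k$ a positive integer. We write $\md\La$ and $\md\Lo$ for the categories of finitely generated left and right modules, $\pd$, $\fd$, $\id$ for projective, flat and injective dimension, and $(-)^*$ for $\Hom(-,\La)$. For $M\in\md\La$, the \emph{grade} $\grade M$ is the least $i\ge0$ with $\Ext^i_\La(M,\La)\ne0$, and the \emph{reduced grade} $\rgrade M$ is the least such $i\ge1$; each is $\infty$ if there is no such $i$. The terms of the minimal injective resolutions of ${}_\La\La$ and $\La_\La$ are denoted by $I'_i$ and $I_i$ $(i\ge0)$, respectively. Opposite versions of definitions and results are used without comment.

Following [FGR], $\La$ is \emph{$k$-Gorenstein} if $\fd_\La I'_i\le i$ for $0\le i\le k-1$. This condition is left-right symmetric. Relaxing the bound to $i+1$ defines the \emph{left quasi $k$-Gorenstein} rings; equivalently, $\grade\Ext^i_\La(M,\La)\ge i$ for all $M\in\md\La$ and $1\le i\le k$ [HQ, Lemma 2.1]. We allow $k=\infty$ in these two definitions, and regard every ring as quasi $0$-Gorenstein. Consider the following conditions, together with their opposites $(1)^{op}$, $(2)^{op}$, $(3)^{op}$.

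\begin{itemize}
\item[(1)] $\id_{\Lo}\La\le k$.
\item[(2)] All $M\in\md\La$ with $\rgrade M\ge k+1$ are reflexive.
\item[(3)] All $M\in\md\La$ with $\rgrade M\ge k+1$ are torsionless.
\end{itemize}

\begin{HQ}[{[HQ, Theorem 2.3 and Corollary 2.9]}]\leavevmode
\begin{itemize}
\item[\rm(a)] Over a right quasi $k$-Gorenstein ring, $(1)$, $(2)$ and $(3)$ are equivalent.
\item[\rm(b)] Over a $k$-Gorenstein Artinian ring, they are also equivalent to their opposites.
\end{itemize}
\end{HQ}

C. Huang and Z. Huang weakened the hypothesis of (a) in [HH, Proposition 4.4 and Theorem 4.7]. They also showed that $(1)^{op}$ and $(3)$ together imply $(1)$ [HH, Corollary 4.9]. The harder matter is (b), where a condition on one side has to control the other side. For Artin algebras and Artinian rings, results of this kind are in [AR, Corollary 5.5], [Ho], [HQ, Proposition 2.6] and [Hu3]. Z. Huang asked whether the two self-injective dimensions agree for every $\infty$-Gorenstein Noetherian ring [Hu2, Question 4.16]. Shen recently proved that they do for $\infty$-Gorenstein rings which are module-finite over a commutative Noetherian ring [She, Theorem 1.3]. Shaul then constructed an $\infty$-Gorenstein Noetherian ring with $\id_\La\La=1$ and $\id_{\Lo}\La=\infty$ [Sha]. So some restriction on $\La$ is unavoidable.

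We show that a polynomial identity suffices, and we find the exact homological hypothesis. Say that $\La$ satisfies \Tk\ if every $k$-syzygy module in $\md\La$ is $k$-torsionfree. This holds if $\La$ is left or right quasi $(k-1)$-Gorenstein.

\begin{main}
Suppose that $\La$ satisfies \Tk.
\begin{itemize}
\item[\rm(a)] Conditions $(1)$, $(2)$ and $(3)$ are equivalent.
\item[\rm(b)] If $\La$ is a PI ring or an Artinian ring, then all six conditions $(1)$, $(2)$, $(3)$, $(1)^{op}$, $(2)^{op}$, $(3)^{op}$ are equivalent.
\end{itemize}
Conversely, every ring satisfying $(1)$ and $(1)^{op}$ satisfies \Tk.
\end{main}

This contains both parts of the theorem of Huang and Qin. Part (a) is essentially in [HH], and the Artinian case of (b) follows from a known counting argument. The new result is the PI case of (b). It extends Shen's theorem from module-finite algebras to all Noetherian PI rings, and from the $\infty$-Gorenstein condition to a condition which is necessary as well as sufficient.

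In Section 2 we study \Tk\ over arbitrary Noetherian rings and prove part (a).

In Section 3 we develop the tool needed for PI rings. The earlier proofs compare the finite numbers of simple left and right modules, in [She] after localizing at a prime of the centre. This is not possible for PI rings in general. For example, if $\Bbbk$ is a field of characteristic zero, then $\Bbbk\langle t,e\rangle/(e^2,\ te-et-e)$ is a Noetherian PI ring with centre $\Bbbk$ and infinitely many simple modules. We count instead the dimension of a space of functions on $\Spec\La$. This space is finite-dimensional by the Artin--Procesi theorem, and the Euler characteristic of $\Ext_\La(-,\La)$ gives an operator whose square preserves it. Our use of Noetherian induction and central elements in prime factor rings follows Stafford and Zhang [SZ], whose results cover local and connected graded PI rings of finite injective dimension.

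In Section 4 we prove that a Noetherian PI ring with $\id_\La\La\le k$ has $\id_{\Lo}\La\le k$ if and only if $I'_0,\dots,I'_{k-2}$ have finite flat dimension, and we obtain the Main Theorem. For $k=1$ the condition is empty, so no ring with the self-injective dimensions of Shaul's example is PI. We then apply the result to finitistic dimensions and discuss the hypotheses.

\section{Reflexive modules and syzygy modules}

Let $M\in\md\La$, let $F_\bullet\to M$ be a projective resolution in $\md\La$, and let $\Omega^qM$ be its $q$-th syzygy. The \emph{transpose} $\Tr M=\Coker(F_0^*\to F_1^*)$ is well defined up to projective summands, and $M$ is \emph{$k$-torsionfree} if $\rgrade\Tr M\ge k+1$. For every right module $Y$ there is an isomorphism
\begin{equation}\label{AB}
\Ext^1_{\Lo}(\Tr M,Y)\cong\ker\bigl(Y\otimes_\La M\to\Hom_{\Lo}(M^*,Y)\bigr).
\end{equation}
Moreover, $1$-torsionfree means torsionless and $2$-torsionfree means reflexive [AB, Proposition 2.6]. A \emph{$k$-syzygy module} is a module of the form $\Omega^kM$ for some $M$ and $F_\bullet$. In particular, every ring satisfies $(\mathrm T_1)$.

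The implication $(1)\Rightarrow(2)$ below is [HT, Theorem 2.2], and $(3)\Rightarrow(1)$ is essentially [HH, Proposition 4.4]. We include the short proofs.

\begin{theorem}\label{oneside}
The implications $(1)\Rightarrow(2)\Rightarrow(3)$ always hold, and $(3)\Rightarrow(1)$ holds if $\La$ satisfies \Tk. If $(1)$ and $(1)^{op}$ hold, then $\La$ satisfies \Tk.
\end{theorem}

We first recall an approximation due to Auslander and Bridger [AB].

\begin{lemma}\label{approx}
If $M\in\md\La$ and $\Omega^kM$ is $k$-torsionfree, then there is an exact sequence $0\to Y\to W\to M\to0$ in $\md\La$ with $\pd_\La Y\le k-1$ and $\rgrade W\ge k+1$.
\end{lemma}

\begin{proof}
By [HH, Proposition 2.1], there is an exact sequence
\[0\to\Omega^kM\to G_{k-1}\to\cdots\to G_0\to M'\to0\]
with all $G_i$ projective and $\rgrade M'\ge k+1$. It stays exact under $(-)^*$. Hence the identity of $\Omega^kM$ extends to a chain map into $0\to\Omega^kM\to F_{k-1}\to\cdots\to F_0\to M\to0$. The mapping cone gives an exact sequence
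\[0\to G_{k-1}\to F_{k-1}\oplus G_{k-2}\to\cdots\to F_1\oplus G_0\to F_0\oplus M'\to M\to0.\]
Take $W=F_0\oplus M'$.
\end{proof}

The conjunction of $(\mathrm T_1),\dots,(\mathrm T_k)$ is known to be left-right symmetric; see [HN], [Hu1, Theorem 2.4] and the recent work [O]. We need this for a single value of $k$.

\begin{proposition}\label{sym}
$\La$ satisfies \Tk\ if and only if $\Lo$ does.
\end{proposition}

\begin{proof}
Suppose that $\Lo$ satisfies \Tk, and let $X=\Omega^kM\subseteq F_{k-1}$ with $M\in\md\La$. Lemma \ref{approx} gives an exact sequence $0\to Y\to W\to\Tr X\to0$ of right modules with $\pd Y\le k-1$ and $\rgrade W\ge k+1$. The map
\[Y\otimes_\La X\to Y\otimes_\La F_{k-1}\cong\Hom_{\Lo}(F_{k-1}^*,Y)\]
has kernel $\Tor_k^\La(Y,M)=0$, and it factors through $\Hom_{\Lo}(X^*,Y)$. So $\Ext^1_{\Lo}(\Tr X,Y)=0$ by \eqref{AB}. Thus $\Tr X$ is a direct summand of $W$, and $X$ is $k$-torsionfree.
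\end{proof}

For $q\ge1$ put $X_q=\Coker(F_{q-1}^*\to F_q^*)=\Tr\Omega^{q-1}M$, and let $U_q$ be the image of $X_q\to F_{q+1}^*$. There are exact sequences
\begin{equation}\label{XU}
0\to\Ext^q_\La(M,\La)\to X_q\to U_q\to0,\qquad 0\to U_q\to F_{q+1}^*\to X_{q+1}\to0.
\end{equation}
The map $U_q^*\to X_q^*$ is bijective, because $F_{q+1}$ maps onto $X_q^*=\ker(F_q\to F_{q-1})$.

\begin{proof}[Proof of Theorem \ref{oneside}]
Assume $(1)$ and let $\rgrade M\ge k+1$. By \eqref{XU}, $\Tr M=X_1$ is a $k$-th syzygy of $X_{k+1}$. Hence $\Ext^i_{\Lo}(\Tr M,\La)=0$ for all $i\ge1$, and $M$ is $j$-torsionfree for every $j$. This proves $(2)$, which clearly implies $(3)$. If $(1)^{op}$ also holds, then every $k$-syzygy module in $\md\La$ has infinite reduced grade, so the same argument proves \Tk.

Now assume $(3)$ and \Tk, and let $N\in\md\Lo$. By Proposition \ref{sym}, $\Tr\Omega^kN$ has reduced grade at least $k+1$, so it is torsionless. By \eqref{AB} this means that $\Ext^{k+1}_{\Lo}(N,\La)\cong\Ext^1_{\Lo}(\Omega^kN,\La)=0$.
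\end{proof}

The next lemma relates \Tk\ to grade conditions. Its first part goes back to [AB]; see also [HI].

\begin{lemma}\label{grades}
\leavevmode
\begin{itemize}
\item[\rm(i)] A left or right quasi $(k-1)$-Gorenstein ring satisfies \Tk.
\item[\rm(ii)] If $\La$ satisfies \Tk, then $\grade\Ext^{k+1}_\La(M,\La)\ge k-1$ for all $M\in\md\La$.
\item[\rm(iii)] If $\fd_\La I'_i\le r$ for $0\le i<j$, then $\grade\Ext^{r+1}_{\Lo}(N,\La)\ge j$ for all $N\in\md\Lo$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By Proposition \ref{sym} we may assume that $\La$ is left quasi $(k-1)$-Gorenstein. Then $E^q=\Ext_\La^q(M,\La)\cong\Ext_\La^{q-1}(\Omega M,\La)$ has grade at least $q-1$ for $2\le q\le k$. We show by induction on $q$, for $1\le q\le k$, that $\Ext^j(X_{q+1},\La)=0$ for $1\le j\le q$. For $j=1$ this holds because $\Omega^qM$ is torsionless. For $2\le j\le q$, the group $\Ext^j(X_{q+1},\La)$ is isomorphic to the middle term of the exact sequence
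\[\Ext^{j-2}(E^q,\La)\to\Ext^{j-1}(U_q,\La)\to\Ext^{j-1}(X_q,\La),\]
whose outer terms vanish.

(ii) Both $X_{k+1}$ and $X_{k+2}$ have reduced grade at least $k+1$, so $\rgrade U_{k+1}\ge k$. Dualize the first sequence in \eqref{XU} for $q=k+1$, and use $U_{k+1}^*\cong X_{k+1}^*$.

(iii) For every injective left module $I$ there is an isomorphism
\begin{equation}\label{tor}
\Hom_\La(\Ext^q_{\Lo}(N,\La),I)\cong\Tor_q^\La(N,I).
\end{equation}
Apply it with $q=r+1$ to $I'_0,\dots,I'_{j-1}$.
\end{proof}

Suppose that $\id_\La\La\le k$, and let $G_\bullet\to N$ be a projective resolution in $\md\Lo$. The double complex $\Hom_\La(G_\bullet^*,I'_\bullet)\cong G_\bullet\otimes_\La I'_\bullet$ has finitely many nonzero columns. It gives the usual convergent biduality spectral sequence (compare [Bj]) of right $\La$-modules, natural in $N$:
\begin{equation}\label{ss}
E_2^{p,q}=\Ext^p_\La(\Ext^q_{\Lo}(N,\La),\La),\qquad d_r\colon E_r^{p,q}\to E_r^{p+r,\,q+r-1}.
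\end{equation}
Here $E_\infty^{p,q}=0$ for $p\ne q$, and $N$ has a finite filtration with factors $E_\infty^{p,p}$.

\begin{lemma}\label{infgrade}
Suppose that $\id_\La\La\le k$ and that, for some $m\ge1$, we have $\grade\Ext^m_{\Lo}(N,\La)\ge k-1$ for all $N\in\md\Lo$. Then $\Ext^q_{\Lo}(N,\La)$ has infinite grade for all $N\in\md\Lo$ and $q\ge m+k$.
\end{lemma}

\begin{proof}
By dimension shifting, $E_2^{p,q}=0$ whenever $q\ge m$ and $p\notin\{k-1,k\}$. Let $q\ge m+k$ and $p\in\{k-1,k\}$. A differential $d_r$ with $r\ge2$ leaving the position $(p,q)$ ends in a column beyond $k$. One arriving there starts at $(p-r,q-r+1)$, where $p-r\le k-2$, and where either $p-r<0$ or $q-r+1\ge m$. So all these differentials vanish, and $E_2^{p,q}=E_\infty^{p,q}=0$ because $p\ne q$.
\end{proof}

\section{Weights of modules over PI rings}

In this section $\La$ is also assumed to be a PI ring, that is, to satisfy a monic polynomial identity. For a prime ideal $P$, let $Z(P)$ be the centre of $\La/P$, let $K(P)$ be its field of fractions, and put $Q(P)=K(P)\otimes_{Z(P)}\La/P$. The ring $Z(P)$ need not be Noetherian. We use the following standard theorems; see [MR, Sections 13.6 and 13.7].

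\begin{itemize}
\item[(P1)] (Posner, Rowen) $Q(P)$ is a central simple $K(P)$-algebra of finite dimension $d(P)$. It contains $\La/P$, and every nonzero ideal of $\La/P$ contains a nonzero central element.
\item[(P2)] (Formanek [F]) As a $Z(P)$-module, $\La/P$ embeds in a free module of finite rank.
\item[(P3)] (Artin, Procesi) For some $0\ne c\in Z(P)$, the ring $(\La/P)[c^{-1}]$ is an Azumaya algebra over $Z(P)[c^{-1}]$. The ideals of these two rings correspond by extension and contraction, and so do their prime ideals. In particular $Z(P)[c^{-1}]$ is Noetherian.
\end{itemize}

\begin{lemma}\label{dev}
Let $\mathcal X\subseteq\md\La$ contain $0$ and be closed under isomorphisms, extensions and direct summands. Suppose that $\La/P\in\mathcal X$ for every prime $P$ such that $\mathcal X$ contains all modules in $\md\La$ whose annihilator strictly contains $P$. Then $\mathcal X=\md\La$.
\end{lemma}

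\begin{proof}
Otherwise choose $N\notin\mathcal X$ whose annihilator $P$ is maximal. If $IJ\subseteq P$ for ideals $I,J\supsetneq P$, then $JN$ and $N/JN$ lie in $\mathcal X$, which is impossible. So $P$ is prime and $\La/P\in\mathcal X$. For some $r\ge1$ the $Q(P)$-module $K(P)\otimes N^r$ is free. Hence $N^r$ has a free $\La/P$-submodule whose quotient is killed by a nonzero element of $Z(P)$. So $N^r\in\mathcal X$, a contradiction.
\end{proof}

Let $f\colon\Spec\La\to\mathbb Q$ be any function, and let $C$ be a commutative Noetherian local ring. Let $V$ be a left or right module over $\La\otimes C=\La\otimes_{\mathbb Z}C$ whose length $\ell_C(V)$ over $C$ is finite. The annihilator in $\La$ of a simple $\La\otimes C$-module is prime, so we can define the \emph{weight}
\[f_C(V)=\sum_jf(\ann_\La V_j)\,\ell_C(V_j),\]
where the $V_j$ are the composition factors of $V$ over $\La\otimes C$. It is additive on short exact sequences and linear in $f$. For the constant function $\mathbf 1$ we have $\mathbf 1_C=\ell_C$.

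Suppose that $P$ kills $V$ and that the nonzero elements of $Z(P)$ act bijectively, so that $V$ is a $Q(P)$-module. Since $\ell_C(V)$ is finite, the same is true of all subquotients of $V$ over $\La\otimes C$. By (P1) we then have
\begin{equation}\label{pure}
f_C(V)=f(P)\,\ell_C(V).
\end{equation}
By Schur's lemma, a simple $V$ is always a $Q(P)$-module for $P=\ann_\La V$.

\begin{definition}
A \emph{left triple} $(B,S,\p)$ consists of a commutative ring $S$, a prime $\p$ of $S$ with $S_\p$ Noetherian, and a left $\La\otimes S$-module $B$, such that $B$ is finitely generated over $\La$ and $B_\p$ is finitely generated over $S_\p$. The triple is \emph{finite} if $B_\p$ has finite length over $S_\p$, and we then write $f_\p(B)=f_{S_\p}(B_\p)$. \emph{Right triples} are defined in the same way.
\end{definition}

For example, $(\La/P,Z(P),0)$ is a finite left and right triple. Subquotients of $B$ over $\La\otimes S$ again give triples. Since $B$ is finitely generated over $\La$, the following holds:
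\begin{equation}\label{kill}
\text{an element of }\End_{\La\otimes S}(B)\text{ which is zero on }B_\p\text{ is killed by some }s\in S\setminus\p.
\end{equation}
The next lemma is a local counterpart of the finiteness results for Ext of bimodules in [SZ]. The ring $S$ acts on the Ext groups through $B$.

\begin{lemma}\label{fin}
Let $(B,S,\p)$ be a left triple. Then $\Ext^i_\La(B,N)_\p$ is finitely generated over $S_\p$ for all $N\in\md\La$ and $i\ge0$. Consequently $(\Ext^i_\La(B,\La),S,\p)$ is a right triple. It is finite if $(B,S,\p)$ is finite, and $\Ext^i_\La(B,\La)_\p=0$ if $B_\p=0$.
\end{lemma}

\begin{proof}
By Noetherian induction we may assume the first assertion for all triples over all proper factor rings of $\La$. Let $\mathcal X$ be the class of those $N$ for which all $\Ext^i_\La(B,N)_\p$ are finitely generated. It is closed under extensions and direct summands.

Suppose that $JN=0$ for an ideal $J\ne0$. There is an $S$-linear spectral sequence
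\[\Ext^p_{\La/J}(\Tor_q^\La(\La/J,B),N)\Longrightarrow\Ext_\La^{p+q}(B,N).\]
Resolving $B$ shows that $\Tor_q^\La(\La/J,B)$ is finitely generated over $\La/J$. Resolving the right module $\La/J$ shows that its localization at $\p$ is finitely generated over $S_\p$. So it gives a triple over $\La/J$, and $N\in\mathcal X$ by induction. By Lemma \ref{dev}, it remains to prove that $\La\in\mathcal X$ when $\La$ is prime. Let $Z$ be the centre of $\La$ and $K$ its field of fractions.

Let $i\ge1$. The finitely generated right module $\Ext^i_\La(B,\La)$ is $Z$-torsion, because $K\otimes_Z\La$ is semisimple. So it is killed by some $0\ne c\in Z$, and it is therefore a quotient of $\Ext^{i-1}_\La(B,\La/c\La)$. As $\La/c\La\in\mathcal X$, the assertion follows for $i\ge1$.

Now put $H=\Hom_\La(B,\La)$. It embeds in some $\La^r$, and hence in some $Z^s$ by (P2). Choose $h_1,\dots,h_t\in H$ forming a basis of $KH\subseteq K^s$. By Cramer's rule there is $0\ne c\in Z$ with $cH\subseteq\sum Zh_j$. Let $A$ be the image of $Z\otimes S$ in $\End_\La(B)$. Then $H$ is an $A$-module, and $H\cong cH\subseteq\sum Ah_j$. By \eqref{kill}, $A_\p$ embeds in $\End_{S_\p}(B_\p)$, so it is finitely generated over $S_\p$. Hence so is $H_\p$.

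Finally, if $\p^r$ kills $B_\p$ for some $r\ge0$, then it kills $\Ext^i_\La(B,\La)_\p$ by \eqref{kill}. This gives the last two assertions.
\end{proof}

When $\id_\La\La<\infty$, we define a linear operator $\Phi$ on the space of functions $\Spec\La\to\mathbb Q$ as follows. Put $D^i(P)=K(P)\otimes_{Z(P)}\Ext^i_\La(\La/P,\La)$. This is a $Q(P)$-$\La$-bimodule, of finite dimension over $K(P)$ by Lemma \ref{fin}. Set
\[(\Phi f)(P)=\frac1{d(P)}\sum_i(-1)^if_{K(P)}(D^i(P)),\]
where the weights are those of right $\La$-modules.

\begin{proposition}\label{key}
Suppose that $\id_\La\La<\infty$. For every function $f$ and every finite left triple $(B,S,\p)$,
\[(\Phi f)_\p(B)=\sum_i(-1)^if_\p(\Ext^i_\La(B,\La)).\]
\end{proposition}

\begin{proof}
Put $C=S_\p$, with residue field $\kappa$. Both sides are additive in $B$ and vanish if $B_\p=0$. Pulling back a composition series of $B_\p$ to $B$, we may assume that $V=B_\p$ is a simple $\La\otimes C$-module and that $B\subseteq V$. Then $V$ is a vector space over $\kappa$. Put $P=\ann_\La V$ and $R=\La/P$, and abbreviate $Z(P),K(P),Q(P)$ to $Z,K,Q$.

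We first compare localization at $\p$ with extension of scalars to $K$. The image $A$ of $Z\otimes S$ in $\End_\La(B)$ is a commutative subring of the division ring $\End_{\La\otimes C}(V)$. Let $L$ be its field of fractions. The domain $A_\p$ is finite-dimensional over $\kappa$, so $A_\p=L$. The domain $KA\subseteq L$ acts faithfully on $KB\subseteq V$, and $KB$ is finite-dimensional over $K$ because $B$ is finitely generated over $R$. So $KA$ is finite-dimensional over $K$, and $KA=L$ too. Therefore
\[E_\p=L\otimes_AE=K\otimes_ZE\]
for every $A$-module $E$. This applies to $B$ and to $\Ext^i_\La(B,\La)$.

Tensor the spectral sequence $\Ext^p_R(B,\Ext^q_\La(R,\La))\Rightarrow\Ext^{p+q}_\La(B,\La)$ with $K$ over $Z$. Since $Q$ is semisimple, the terms with $p>0$ vanish. By naturality we obtain isomorphisms of right $\La\otimes L$-modules
\[\Ext^i_\La(B,\La)_\p\cong\Hom_Q(V,D^i(P)),\]
where $L$ acts through $V$. Since $(\Phi f)_\p(B)=(\Phi f)(P)\dim_\kappa V$, it now suffices to prove that
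\begin{equation}\label{homw}
f_C(\Hom_Q(V,W))=\frac{\dim_\kappa V}{d(P)}\,f_K(W)
\end{equation}
for every $Q$-$\La$-bimodule $W$ of finite dimension over $K$.

Both sides of \eqref{homw} are additive in $W$, so let $W$ be a simple bimodule. Its right annihilator $P'$ is prime, and the nonzero elements of $Z(P')$ act bijectively on $W$, hence on $\Hom_Q(V,W)$. By \eqref{pure}, we are reduced to proving
\[\dim_\kappa\Hom_Q(V,W)=\frac{\dim_\kappa V\cdot\dim_KW}{d(P)}.\]
With $\dim_K$ in place of $\dim_\kappa$, this is the standard formula for modules over a central simple algebra. Both $V$ and $\Hom_Q(V,W)$ are vector spaces over $L$, so multiplying that formula by $[L:\kappa]/[L:K]$ gives the result.
\end{proof}

We next single out the functions which behave well in one-dimensional families. Let $(B,S,\p)$ be a triple in which $S$ is a domain and $C=S_\p$ has dimension one. Let $K$ be the field of fractions of $S$, and let $0\ne x\in\p$. For a $\La\otimes C$-module $V$ which is finitely generated over $C$, consider the weighted Herbrand difference
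\[h_f(V)=f_C(V/xV)-f_C(0:_Vx).\]
By the snake lemma it is additive, and it vanishes on modules of finite length. It therefore depends only on the $\La\otimes K$-module $K\otimes_CV$. Indeed, we may discard torsion, and an isomorphism $K\otimes V\cong K\otimes V'$ can then be scaled to an embedding $V\to V'$ with cokernel of finite length.

\begin{definition}
Let $\ep=\pm1$. A function $f$ is \emph{left $\ep$-balanced} if the number
\[\delta(B)=h_f(B_\p)-\ep\,\ell_C(C/xC)\,f_K(K\otimes_SB)\]
is zero for all left triples $(B,S,\p)$ and elements $x$ as above. \emph{Right $\ep$-balanced} functions are defined by using right triples.
\end{definition}

Note that $\delta(B)$ is additive in $B$ and depends only on $K\otimes_SB$.

\begin{lemma}\label{lr}
A function is left $\ep$-balanced if and only if it is right $\ep$-balanced.
\end{lemma}

\begin{proof}
Fix $f$, $S$, $\p$ and $x$. We first claim that if $W$ is a right $\La\otimes C$-module which is finitely generated and torsion-free over $C$, then
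\begin{equation}\label{dual}
h_f(\Hom_C(W,C))=h_f(W).
\end{equation}
Let $\widehat C$ be the completion of $C$, and put $\widehat W=\widehat C\otimes_CW$. The function $h_f$ is defined over $\widehat C$ by the same formula, and it is unchanged by completion. For a finitely generated $\widehat C$-module $M$, put $g(M)=h_f(\Hom_{\widehat C}(\widehat W,M))$. The left side of \eqref{dual} is $g(\widehat C)$.

As $\widehat W[x^{-1}]$ is free over $\widehat C[x^{-1}]$, the modules $\Ext^1_{\widehat C}(\widehat W,M)$ have finite length. So $g$ is additive, and it vanishes on modules of finite length. Hence $g(M)$ depends only on the lengths of $M$ at the minimal primes of $\widehat C$.

The complete Cohen--Macaulay ring $\widehat C$ has a canonical module $\omega$, for which we refer to [BH, Section 3.3]. It has the same length as $\widehat C$ at each minimal prime, so $g(\widehat C)=g(\omega)$. Moreover, $x$ is regular on $\omega$, we have $\Ext^1_{\widehat C}(\widehat W,\omega)=0$, and $\omega/x\omega$ is the injective envelope of the residue field over $C/xC$. Thus
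\[g(\omega)=f_C\bigl(\Hom_{C/xC}(W/xW,\omega/x\omega)\bigr)=f_C(W/xW),\]
because Matlis duality preserves the lengths and annihilators of composition factors. This proves \eqref{dual}.

Now let $f$ be right $\ep$-balanced and let $(B,S,\p)$ be a left triple. To prove that $\delta(B)=0$, we may assume that $V=K\otimes_SB$ is a simple $\La\otimes K$-module containing $B$. Let $\Gamma$ be the image of $\La\otimes S$ in $\End_K(V)$. Evaluation on a $K$-basis of $V$ chosen in $B$ embeds $\Gamma$ in a finite direct sum of copies of $B$. So $(\Gamma,S,\p)$ is a left triple. As a left $\La$-module, $\Gamma$ is then generated by finitely many images of elements of $S$. These are central in $\Gamma$, so $(\Gamma,S,\p)$ is also a right triple.

The finite-dimensional $K$-algebra $\Sigma=K\Gamma$ has the faithful simple module $V$, so it is simple. Hence there are isomorphisms of left modules $\Hom_K(\Sigma,K)\cong\Sigma\cong V^r$ for some $r\ge1$. By \eqref{dual}, applied to the right module $\Gamma_\p$, the value $h_f(\Gamma_\p)$ is the same on the left and on the right. So is $f_K(\Sigma)=f(\ann_\La V)\dim_K\Sigma$. Therefore
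\[r\,\delta(B)=\delta({}_\La\Gamma)=\delta(\Gamma_\La)=0.\]
The converse follows by symmetry.
\end{proof}

We write $\mathcal B_\ep$ for the $\mathbb Q$-vector space of $\ep$-balanced functions.

\begin{lemma}\label{findim}
The spaces $\mathcal B_{1}$ and $\mathcal B_{-1}$ are finite-dimensional, and $\mathbf 1\in\mathcal B_1$.
\end{lemma}

\begin{proof}
The value $h_{\mathbf 1}(V)$ involves only the $C$-module structure of $V$. It is additive and vanishes on torsion modules, so it equals $\ell_C(C/xC)\dim_K(K\otimes V)$. Thus $\mathbf 1\in\mathcal B_1$.

We prove by Noetherian induction that for every ideal $J$ there is a finite set $\mathcal P_J\subseteq\Spec\La$ such that any $f\in\mathcal B_\ep$ vanishing on $\mathcal P_J$ vanishes on all primes containing $J$. The case $J=0$ gives the lemma. The case $J=\La$ is trivial. If $J$ is proper and not prime, take ideals $J_1,J_2\supsetneq J$ with $J_1J_2\subseteq J$, and put $\mathcal P_J=\mathcal P_{J_1}\cup\mathcal P_{J_2}$.

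So let $J=P$ be prime. Put $R=\La/P$ and $Z=Z(P)$, choose $c$ as in (P3), and write $R_c=R[c^{-1}]$ and $Z_c=Z[c^{-1}]$. For $\p\in\Spec Z_c$, let $P_\p$ be the kernel of the map from $\La$ to the central simple algebra $R_c\otimes_{Z_c}\kappa(\p)$. The primes containing $P$ are the $P_\p$ together with the primes containing the preimage $J'\supsetneq P$ of $cR$.

Let $\q\subsetneq\p$ be primes of $Z_c$ with no prime strictly between them. Take $B=\La/P_\q$ and $S=Z/(Z\cap\q)$, with the prime of $S$ induced by $\p$. The localization of $S$ at this prime is the one-dimensional Noetherian domain $C=(Z_c/\q)_\p$. The localization of $B$ is $R_c\otimes_{Z_c}C$, which is free over $C$ of some rank $d\ge1$. So we have a left triple. For any nonzero $x$ in the chosen prime, the module $R_c\otimes_{Z_c}C/xC$ has a filtration with $\ell_C(C/xC)$ factors, each isomorphic to $R_c\otimes_{Z_c}\kappa(\p)$. The equation $\delta(B)=0$ thus reads
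\[\ell_C(C/xC)\,d\,f(P_\p)=\ep\,\ell_C(C/xC)\,d\,f(P_\q).\]
Hence $f(P_\p)=\ep f(P_\q)$. Every prime of the Noetherian domain $Z_c$ is joined to $0$ by a finite saturated chain, so $f(P_\p)=\pm f(P)$ for all $\p$. We may therefore take $\mathcal P_P=\{P\}\cup\mathcal P_{J'}$.
\end{proof}

\begin{lemma}\label{flip}
If $\id_\La\La<\infty$, then $\Phi(\mathcal B_\ep)\subseteq\mathcal B_{-\ep}$.
\end{lemma}

\begin{proof}
Let $f\in\mathcal B_\ep$. By Lemma \ref{lr} it suffices to test $\Phi f$ on a left triple $(B,S,\p)$ and an element $x$. We may assume that $B$ is torsion-free over $S$. Put $E^i=\Ext^i_\La(B,\La)$. From $0\to B\xrightarrow{x}B\to B/xB\to0$ we get exact sequences
\[0\to E^{i-1}/xE^{i-1}\to\Ext^i_\La(B/xB,\La)\to(0:_{E^i}x)\to0.\]
Each $(E^i,S,\p)$ is a right triple by Lemma \ref{fin}, and $f$ is right $\ep$-balanced. Applying Proposition \ref{key} first to $(B/xB,S,\p)$ and then to $(B,S,0)$, we obtain
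\begin{align*}
h_{\Phi f}(B_\p)&=(\Phi f)_\p(B/xB)=-\sum_i(-1)^ih_f(E^i_\p)\\
&=-\ep\,\ell_C(C/xC)\sum_i(-1)^if_K(K\otimes_SE^i)\\
&=-\ep\,\ell_C(C/xC)\,(\Phi f)_K(K\otimes_SB).\qedhere
\end{align*}
\end{proof}

\section{Left and right self-injective dimensions}

The following theorem is the heart of the paper. For Artinian rings, the implication (ii)$\Rightarrow$(i) is essentially [HQ, Proposition 2.6].

\begin{theorem}\label{crit}
Let $\La$ be a Noetherian PI ring or an Artinian ring, with $\id_\La\La\le k$. The following are equivalent.
\begin{itemize}
\item[\rm(i)] $\id_{\Lo}\La\le k$.
\item[\rm(ii)] $\fd_\La I'_i<\infty$ for $0\le i\le k-2$.
\item[\rm(iii)] $\La$ satisfies \Tk.
\item[\rm(iv)] There is $m\ge1$ such that $\grade\Ext^m_{\Lo}(N,\La)\ge k-1$ for all $N\in\md\Lo$.
\end{itemize}
When they hold, $\id_\La\La=\id_{\Lo}\La$.
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii) follows from \eqref{tor}, and (i)$\Rightarrow$(iii) from Theorem \ref{oneside}. Each of (ii) and (iii) implies (iv), by Lemma \ref{grades} and Proposition \ref{sym}.

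Assume (iv) and put $n=m+k$. The two self-injective dimensions of a Noetherian ring agree when both are finite [Z, Lemma A], so it suffices to prove that $\id_{\Lo}\La<n$. For $N\in\md\Lo$ write $Y^q(N)=\Ext^q_{\Lo}(N,\La)$. By Lemma \ref{infgrade},
\begin{equation}\label{van}
\Ext^p_\La(Y^q(N),\La)=0\quad\text{for all }p\ge0\text{ and }q\ge n.
\end{equation}
In particular, the spectral sequence \eqref{ss} has only finitely many nonzero terms $E_2^{p,q}$.

\smallskip
\emph{Case I: $\La$ is Artinian.} We use the familiar argument with Grothendieck groups (compare [Ho]). The rule $[M]\mapsto\sum_p(-1)^p[\Ext^p_\La(M,\La)]$ defines a homomorphism $K_0(\md\La)\to K_0(\md\Lo)$. By \eqref{ss}, it sends $\sum_{q<n}(-1)^q[Y^q(N)]$ to $[N]$, so it is onto. Both groups are free of the same finite rank, so it is injective. Now \eqref{van} gives $[Y^n(N)]=0$, and hence $Y^n(N)=0$.

\smallskip
\emph{Case II: $\La$ is PI.} We first show that $\Phi$ is injective. Let $P$ be a prime and take $N=\La/P$. The ring $Z(P)$ acts on $N$ by endomorphisms, and hence on the spectral sequence \eqref{ss}. By Lemma \ref{fin} and its opposite, $(Y^q(N),Z(P),0)$ is a finite left triple and $(E_2^{p,q},Z(P),0)$ is a finite right triple. Tensor \eqref{ss} with $K(P)$ and take alternating sums of weights. By Proposition \ref{key} we get, for every function $f$,
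\[f(P)\,d(P)=\sum_{q<n}\sum_p(-1)^{p+q}f_0(E_2^{p,q})=\sum_{q<n}(-1)^q(\Phi f)_0(Y^q(\La/P)).\]
Thus $\Phi f=0$ implies $f=0$.

By Lemmas \ref{findim} and \ref{flip}, $\Phi^2$ restricts to an injective endomorphism of the finite-dimensional space $\mathcal B_1$, which contains $\mathbf 1$. So there is a function $g$ with $\Phi g=\mathbf 1$. For every prime $P$ and every $q\ge n$, Proposition \ref{key} and \eqref{van} now give
\begin{equation}\label{generic}
\dim_{K(P)}\bigl(K(P)\otimes_{Z(P)}Y^q(\La/P)\bigr)=(\Phi g)_0(Y^q(\La/P))=0.
\end{equation}

Finally, let $\mathcal X$ be the class of $N\in\md\Lo$ with $Y^q(N)=0$ for all $q\ge n$. It is closed under extensions and direct summands. Let $P$ be a prime such that $\mathcal X$ contains all modules whose annihilator strictly contains $P$, and put $R=\La/P$. For $0\ne c\in Z(P)$ we have $R/cR\in\mathcal X$. The exact sequence $0\to R\xrightarrow{c}R\to R/cR\to0$ then shows that $c$ acts bijectively on $Y^q(R)$ for $q\ge n$. So $Y^q(R)\cong K(P)\otimes_{Z(P)}Y^q(R)$, which is zero by \eqref{generic}. Thus $R\in\mathcal X$, and $\mathcal X=\md\Lo$ by Lemma \ref{dev}.
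\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (a) and the last assertion are Theorem \ref{oneside}. By Proposition \ref{sym}, part (a) also applies to $\Lo$. Under the hypothesis of (b), Theorem \ref{crit} applied to $\La$ and to $\Lo$ shows that $(1)$ and $(1)^{op}$ are equivalent.
\end{proof}

Together with Lemma \ref{grades}(i), this gives the following PI version of [HQ, Corollaries 2.7 and 2.9], under a weaker homological hypothesis.

\begin{corollary}
Let $\La$ be a Noetherian PI ring which is left or right quasi $(k-1)$-Gorenstein. If one of the conditions $(1)$, $(2)$, $(3)$ or their opposites holds, then they all hold, and $\id_\La\La=\id_{\Lo}\La\le k$.
\end{corollary}

In low dimensions no condition of Auslander type has to be imposed. The Artinian analogue of the first statement below is due to Hoshino [Ho].

\begin{corollary}
Let $\La$ be a Noetherian PI ring.
\begin{itemize}
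\item[\rm(i)] $\id_\La\La\le1$ if and only if $\id_{\Lo}\La\le1$.
\item[\rm(ii)] If $\La$ is semiprime, then $\id_\La\La\le2$ if and only if $\id_{\Lo}\La\le2$.
\end{itemize}
\end{corollary}

\begin{proof}
For $k=1$, condition (ii) of Theorem \ref{crit} is empty. For $k=2$ it concerns only the injective envelope of $\La$. If $\La$ is semiprime, this envelope is, on either side, the classical quotient ring, which is flat.
\end{proof}

Let $\Findim\La$ and $\findim\La$ be the suprema of the finite projective dimensions of all left modules and of finitely generated left modules, respectively. The next result extends [HQ, Corollary 2.18], which concerns $\infty$-Gorenstein Artinian rings. The comparison of $\findim\La$ with $\id_\La\La$ in its proof follows [HQ] and [HI].

\begin{corollary}\label{six}
Let $\La$ be a Noetherian PI ring. Suppose that $\La$ is left or right quasi $\infty$-Gorenstein, or that all $I_i$ and all $I'_i$ have finite flat dimension. Then
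\[\findim\La=\Findim\La=\id_\La\La=\id_{\Lo}\La=\Findim\Lo=\findim\Lo.\]
In particular, this holds for every $\infty$-Gorenstein Noetherian PI ring.
\end{corollary}

\begin{proof}
By Lemma \ref{grades}(iii) and the grade characterization of quasi Gorenstein rings, each hypothesis implies the following symmetric condition.
\begin{itemize}
\item[$(*)$] For every $j$ there is $m\ge1$ such that $\grade\Ext^m(M,\La)\ge j$ for all finitely generated left and right modules $M$.
\end{itemize}
We always have $\findim\La\le\Findim\La\le\id_\La\La$ [B, Proposition 4.3]. By symmetry, it therefore suffices to show that $\findim\La=l<\infty$ implies $\id_\La\La=\id_{\Lo}\La\le l$.

Let $N\in\md\Lo$ have grade at least $l+1$ and projective resolution $G_\bullet$. Then $0\to G_0^*\to\cdots\to G_{l+1}^*\to X\to0$ is a projective resolution of a module $X\in\md\La$. Hence $\pd_\La X\le l$, and $N\cong\Ext^{l+1}_\La(X,\La)=0$. So $(*)$ with $j=l+1$ shows that $n=\id_\La\La$ is finite. By $(*)$ and Theorem \ref{crit}, we also have $\id_{\Lo}\La=n$.

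It remains to show that $n\le l$, and we may assume $n\ge1$. Choose $M\in\md\La$ with $\Ext^n_\La(M,\La)\ne0$. By Theorem \ref{oneside} and Lemma \ref{approx}, we have $M\cong W/Y$, where $\pd_\La Y\le n-1$ and $W$ embeds in a projective module $F\in\md\La$. Then $M$ embeds in $F/Y$, and $\pd_\La F/Y\le n$. Since $\id_\La\La=n$, the module $\Ext^n_\La(F/Y,\La)$ maps onto $\Ext^n_\La(M,\La)$. Hence $n=\pd_\La F/Y\le l$.
\end{proof}

The common value in Corollary \ref{six} can be infinite. By the counterexample to the Auslander--Gorenstein conjecture in [OA], this happens even for finite-dimensional algebras.

We close with some examples concerning the hypotheses of the Main Theorem.

\begin{example}
Let $\Bbbk$ be a field.

(a) Condition \Tk\ is strictly weaker than the quasi Gorenstein hypotheses. Let $H$ be the path algebra over $\Bbbk$ of $2\leftarrow1\rightarrow3$, as in [HQ, Example 3.6], and let $\La$ be its $k$-th tensor power, with $k\ge2$. Then $\La$ has global dimension $k$, so it satisfies \Tk. The injective envelope of $H$ has projective dimension one on each side, so $\fd I_0=\fd I'_0=k$. Thus $\La$ is neither left nor right quasi $1$-Gorenstein.

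(b) Condition \Tk\ cannot be omitted when $k\ge2$. Over $\La=\Bbbk[x,y]/(x,y)^2$, the minimal first syzygy of a nonfree module $M$ is nonzero and semisimple, so $\Ext^2_\La(M,\La)\ne0$. Hence $(2)$ holds, while $\id_\La\La=\infty$.

(c) The polynomial identity cannot be omitted, nor imposed only on finitely generated subrings. Shaul's ring [Sha] is $\infty$-Gorenstein, so it satisfies \Tk\ for all $k$. It satisfies $(1)^{op}$ but not $(1)$. It has a square-zero ideal whose factor ring embeds in $D[t]$, where $D$ is a directed union of division rings of finite dimension over their centres. So each of its finitely generated subrings is PI.
\end{example}

\begin{remark}
We do not prove that $(1)$ and $(1)^{op}$ are equivalent for PI rings without assuming \Tk. That statement would include the Gorenstein symmetry conjecture for Artin algebras, a proof of which has been announced in [L]. Nothing here depends on [L].
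\end{remark}

The Artinian case of Theorem \ref{crit} suggests the following question, which our method does not answer.

\begin{question}
Does Theorem \ref{crit} hold for every semilocal Noetherian ring?
\end{question}

\end{document}
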